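\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\err}{\operatorname{err}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\title{Tight Bounds on the Convergence of Packet Routing\\ to Flows Over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traffic simulations move packets of size $\beta$ in time steps of length $\alpha$, whereas much of the theory of dynamic traffic concerns continuous flows over time. Sering, Vargas Koch and Ziemke proved that, for fixed paths and small $\alpha$ and $\beta/\alpha$, the arrival times in the two models differ by at most $\sqrt{\alpha}$ times a factor exponential in time. They asked for the best rate and for the true dependence on time. We answer both questions.

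The optimal rate is $\alpha+\beta$, with no relation required between the two parameters. If the paths create no cyclic dependency among the arcs, the worst-case error is $\Theta(\alpha+\beta)$ for all time. For every other system of paths there are capacities for which the worst-case error over a horizon $T$ is of order $\min\{(\alpha+\beta)e^{\Theta(T)},T\}$. When each arc is fed by at most $b$ arcs, the growth factor per arc is at most $2b$, and this is optimal for every $b$. A time-independent bound fails even for one instance with constant supply rates. As an application, we obtain $O(\alpha+\beta)$-equilibria in the competitive packet routing game for every discretization.
\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} flow over time; packet routing; network loading; discretization error; convergence rate; approximate equilibrium}

\section{Introduction.}
A congested road is often modeled by a transit time together with a first in first out (FIFO) queue of fixed capacity. This model comes in two versions. In the simulation MATSim~\cite{matsim}, indivisible vehicles advance in discrete time steps. In the flow over time model with deterministic queuing~\cite{ccl,ks}, time and traffic are continuous. To carry a statement from one version to the other, one has to know how far apart they can be.

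Following experiments by Ziemke et al.~\cite{ziemke}, Sering, Vargas Koch and Ziemke~\cite{svz} formalized the discrete version and proved its convergence for fixed paths. Their main theorem bounds the difference between the arrival times of a packet and the corresponding particle by $\sqrt{\alpha}\,C^K$. Here $\alpha$ is the time step, $C$ depends on the instance, and $K$ is proportional to the elapsed time. The theorem requires $\alpha$ to be exponentially small in the time horizon, and the packet size $\beta$ to be small compared to $\alpha$. They note that the rate cannot be better than linear and that the experiments suggest a time-independent bound. Both the best rate and the worst-case dependence on time are left open.

\subsection{Our contribution.}
We first prove an error bound that is linear in $\alpha+\beta$ (Theorem~\ref{thm:upper}). It holds for all $\alpha,\beta>0$ and for every rule that orders simultaneously arriving packets. The factor $C^K$ is replaced by a power of $2b$, where $b$ is the largest number of arcs feeding one arc. The exponent is the length of the longest chain of arcs along which an error can have traveled. The proof compares cumulative volumes, for all sets of commodities at once, and shows that a FIFO queue at most doubles their deviation.

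Our main result is a matching lower bound, which yields a characterization (Theorem~\ref{thm:dichotomy}). A system of paths admits a time-independent error bound for all capacities and supply bounds if and only if it creates no cyclic dependency among the arcs. In the cyclic case the error can grow exponentially until it is proportional to the elapsed time. For the proof we construct two supplies that release the same packets, but whose flows over time move apart.

We also show that the base $2b$ cannot be lowered (Theorem~\ref{thm:base}), and that the error can be unbounded in time even if all supply rates are constant (Theorem~\ref{thm:constant}). Finally, the existence of approximate equilibria, shown in~\cite{svz} without a rate, is strengthened to an accuracy of $O(\alpha+\beta)$ (Theorem~\ref{thm:game}).

\subsection{Further related work.}
Olver, Sering and Vargas Koch~\cite{osv} prove that packet \emph{equilibria} converge to Nash flows over time for a single commodity with constant inflow. For several commodities on fixed paths, we know of no improvement on~\cite{svz}.

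Describing a queue by a minimum over earlier times, as in Lemma~\ref{lem:formula}, is standard in queuing theory and network calculus~\cite{lbt}. Chen and Shen~\cite{cs} derive strong approximations for stochastic feed-forward networks by propagating errors from the input of a station to its output, and our upper bound follows the same pattern. Cyclic FIFO networks are known to show large fluctuations and instability when service times depend on the class~\cite{bramson,whitt}. They can also be unstable under adversarial injections~\cite{andrews}, which is proved, like our lower bound, by amplification in rounds. Those results concern the size of the queues, while we amplify the difference between two nearly identical flows.

\section{Packet routing model.}
We recall the model of~\cite{svz}.

\paragraph{Network and discretization.}
A network is a finite directed graph $(V,E)$, possibly with parallel arcs, with transit times $\tau_e>0$ and capacities $\nu_e>0$. Time step $t\in\N_0$ takes place at time $\alpha t$, and each packet has volume $\beta$. We write $\lfloor\cdot\rfloor_\alpha$ and $\lceil\cdot\rceil_\alpha$ for rounding to $\alpha\Z$, and likewise for $\beta$. Let $\hat\tau_e\coloneqq\lceil\tau_e/\alpha\rceil$ and $\hat\nu_e\coloneqq\nu_e\alpha/\beta$.

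\paragraph{Network loading.}
Each packet has a simple path and a release step, at which it enters its first arc. The packets on an arc are ordered by their entrance steps. Ties are broken by an arbitrary deterministic rule, for instance the zipper rule of~\cite{svz}. The \emph{buffer} $B_e(t)$ consists of the packets that entered $e$ by step $t-\hat\tau_e$ and did not leave before step $t$. Its first $\min\{\abs{B_e(t)},\lfloor\hat\nu_e(t)\rfloor\}$ packets leave at step $t$ and enter their next arcs in the same step. The current capacity is given by $\hat\nu_e(0)=\hat\nu_e$ and
\begin{equation}\label{eq:capacity}
\hat\nu_e(t+1)=\begin{cases}
\hat\nu_e&\text{if }\abs{B_e(t)}\le\hat\nu_e(t),\\
\hat\nu_e+\hat\nu_e(t)-\lfloor\hat\nu_e(t)\rfloor&\text{otherwise.}
\end{cases}
\end{equation}

\section{Flows over time.}
Each commodity $j$ in a finite nonempty set $J$ has a simple path $P_j$ with origin $o_j$ and at least one arc. It also has a measurable supply rate $u_j\colon[0,\infty)\to[0,\bar u]$, with cumulative supply $U_j(\theta)\coloneqq\int_0^\theta u_j$. Let $F^+_{j,e}(\theta)$ and $F^-_{j,e}(\theta)$ be the volumes of commodity $j$ that have entered and left $e$ by time $\theta$. On the first arc of $P_j$ the inflow is $U_j$, and on each later arc it is the outflow of the previous one. For $S\subseteq J$ we write $F^\pm_{S,e}\coloneqq\sum_{j\in S}F^\pm_{j,e}$, and $F_e^\pm\coloneqq F^\pm_{J,e}$. All cumulative functions vanish at negative times.

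\paragraph{Queues.}
We picture the queue at the tail of its arc, which does not affect arrival times. Flow is first \emph{served} and then travels for time $\tau_e$. The \emph{backlog} is $z_e(\theta)\coloneqq F^+_e(\theta)-F^-_e(\theta+\tau_e)$. We use the dynamics in their standard integrated form (see~\cite{ccl}), in which $T_e$ denotes the exit time:
\begin{align}
F_e^-(\theta+\tau_e)&=\min_{\sigma\le\theta}\big\{F_e^+(\sigma)+\nu_e(\theta-\sigma)\big\},\label{eq:out}\\
T_e(\theta)\coloneqq\theta+\tau_e+\frac{z_e(\theta)}{\nu_e}&=\tau_e+\max_{\sigma\le\theta}\Big\{\sigma+\frac{F_e^+(\theta)-F_e^+(\sigma)}{\nu_e}\Big\},\label{eq:exit}\\
F^-_{j,e}(T_e(\theta))&=F^+_{j,e}(\theta).\label{eq:fifo}
\end{align}
Since transit times are positive, these equations determine the flow by induction over time.

\paragraph{Arrival times.}
Particle $\phi>0$ of commodity $j$ starts at $\ell_{j,o_j}(\phi)\coloneqq\min\{\theta\mid U_j(\theta)=\phi\}$. For $e=uv\in P_j$ it reaches $v$ at $\ell_{j,v}(\phi)\coloneqq T_e(\ell_{j,u}(\phi))$.

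\section{Coupling the two models.}
\paragraph{Packets.}
As in~\cite{svz}, commodity $j$ has a packet $i\ge1$ whenever $U_j$ attains the value $i\beta$. This packet is released on $P_j$ at time $\lceil\ell_{j,o_j}(i\beta)\rceil_\alpha$. Hence the volume $U_j^D(\theta)$ released by time $\theta$ satisfies
\begin{equation}\label{eq:release}
0\le U_j(\theta)-U_j^D(\theta)\le\bar u\alpha+\beta.
\end{equation}
Let $G^\pm_{j,e}$, $G^\pm_{S,e}$ and $G_e^\pm$ be the cumulative packet volumes, as right-continuous step functions. Let $\ell^D_{j,v}(i)\in\alpha\N_0$ be the time at which packet $i$ is at $v$. The interpolated arrival times of~\cite{svz} differ from these by at most $\alpha$, which is irrelevant for our bounds. The \emph{error} of packet $i$ at $v$ is $\lvert\ell_{j,v}(i\beta)-\ell^D_{j,v}(i)\rvert$.

\paragraph{Dependencies.}
Write $e'\to e$, and call $e'$ a \emph{predecessor} of $e$, if $e$ directly follows $e'$ on some $P_j$. Let $b\ge1$ bound the number of predecessors of every arc. The path system is \emph{cyclic} if the relation $\to$ has a cycle, and \emph{acyclic} otherwise.

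Let $K_e(\theta)$ be the largest $K$ for which there is a chain $e_1\to\dots\to e_K=e$ with $\tau_{e_1}+\dots+\tau_{e_{K-1}}\le\theta$. Arcs may repeat, and $K_e(\theta)\coloneqq0$ for $\theta<0$. Put $K(\theta)\coloneqq\max_eK_e(\theta)$. For $\theta\ge0$ we have $K(\theta)\le1+\theta/\min_e\tau_e$, and for acyclic path systems $K(\theta)\le\abs{E}$.

\paragraph{Rate bound.}
Every inflow rate is at most $\kappa\coloneqq\abs{J}\bar u+b\nu_{\max}$. Therefore $T_e$ is Lipschitz continuous with constant $1+\kappa/\nu_e$.

\section{Convergence.}
\begin{theorem}\label{thm:upper}
There is a constant $C$, depending only on the network, the paths and $\bar u$, such that for all $\alpha,\beta>0$, every packet $i$ of every commodity $j$, and every node $v$ on $P_j$,
\[
\abs{\ell_{j,v}(i\beta)-\ell^D_{j,v}(i)}\le C\min\big\{(\alpha+\beta)(2b)^{K(\theta)},\ \theta+\alpha+\beta\big\},
\qquad\text{where }\theta=\min\{\ell_{j,v}(i\beta),\ell^D_{j,v}(i)\}.
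\]
The same expression bounds $\lvert F^\pm_{j,e}(\theta)-G^\pm_{j,e}(\theta)\rvert$ at every time $\theta\ge0$.
\end{theorem}

The proof consists of three lemmas. The first solves the packet dynamics on one arc, the second compares the two models on one arc, and the third passes to the network. For $\xi\in\alpha\Z$ define
\[
W_e(\xi)\coloneqq\min_{\sigma\in\alpha\Z,\ \sigma\le\xi}\big\{G_e^+(\sigma)+\nu_e(\xi-\sigma)\big\}.
\]

\begin{lemma}\label{lem:formula}
For all $\xi\in\alpha\Z$ we have $G_e^-(\xi+\lceil\tau_e\rceil_\alpha)=\lfloor W_e(\xi)\rfloor_\beta$.
\end{lemma}
\begin{proof}
Let $a(t)$ count the packets that entered by step $t-\hat\tau_e$, and $n(t)$ those that left by step $t$. Put $w(t)\coloneqq n(t)+\hat\nu_e(t+1)-\hat\nu_e$, so that $w(-1)=0$ and $n(t)=\lfloor w(t)\rfloor$. Since $\abs{B_e(t)}=a(t)-n(t-1)$, the first case of~\eqref{eq:capacity} occurs exactly if $a(t)\le w(t-1)+\hat\nu_e$. In that case the whole buffer leaves and $w(t)=a(t)$. Otherwise $w(t)=n(t-1)+\hat\nu_e(t)=w(t-1)+\hat\nu_e$. Thus
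\[w(t)=\min\{a(t),\,w(t-1)+\hat\nu_e\}.\]
The sequence $W_e(\alpha(t-\hat\tau_e))/\beta$ has the same recursion and the same initial value.
\end{proof}

Let $\gamma\coloneqq2\nu_{\max}\alpha+\beta$. Because $W_e$ grows by at most $\nu_e\alpha$ per step, the lemma implies
\begin{equation}\label{eq:rate}
G_e^-(\theta')-G_e^-(\theta)\le\nu_e(\theta'-\theta)+\gamma\qquad\text{for }\theta\le\theta'.
\end{equation}
We measure the deviation of the inflows by
\[
\eta_e(\theta)\coloneqq\sup_{\sigma\le\theta}\ \max_{S\subseteq J}\ \abs{G^+_{S,e}(\sigma)-F^+_{S,e}(\sigma)}.
\]

\begin{lemma}\label{lem:arc}
The following holds on every arc $e$.
\begin{enumerate}
\item For all $S\subseteq J$ and all $\theta$ we have $\lvert G^-_{S,e}(\theta+\tau_e)-F^-_{S,e}(\theta+\tau_e)\rvert\le2\eta_e(\theta)+\gamma$.
\item A packet that enters at time $\xi$ leaves at a time $\xi'$ with $\abs{\xi'-T_e(\xi)}\le2\alpha+2\eta_e(\xi)/\nu_e$.
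\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $\eta\coloneqq\eta_e(\theta)$ and $D_S\coloneqq G^-_{S,e}(\theta+\tau_e)-F^-_{S,e}(\theta+\tau_e)$. We begin with $S=J$. For $\theta'\coloneqq\lfloor\theta+\tau_e\rfloor_\alpha-\lceil\tau_e\rceil_\alpha\in(\theta-2\alpha,\theta]$, Lemma~\ref{lem:formula} gives $G_e^-(\theta+\tau_e)=\lfloor W_e(\theta')\rfloor_\beta$. Comparing $W_e$ with~\eqref{eq:out}, where we round the minimizer down to the grid, we find
\[-\eta\le W_e(\theta')-F_e^-(\theta'+\tau_e)\le\eta+\nu_e\alpha.\]
The slope of $F_e^-$ lies in $[0,\nu_e]$, so $\abs{D_J}\le\eta+\gamma$.

Let $\xi\le\theta$ be the entrance time of the last packet that has left by $\theta+\tau_e$. If there is none, take any negative $\xi\le\theta$. By FIFO, $G^-_{S,e}(\theta+\tau_e)$ lies between $G^+_{S,e}(\xi-)$ and $G^+_{S,e}(\xi)$. As $F^+_{S,e}$ is continuous, both values are within $\eta$ of $F^+_{S,e}(\xi)$. Choose $\zeta$ with $T_e(\zeta)=\theta+\tau_e$. Then~\eqref{eq:fifo} gives $F^-_{S,e}(\theta+\tau_e)=F^+_{S,e}(\zeta)$.

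Neither $\xi$ nor $\zeta$ depends on $S$. If $\xi\le\zeta$, then $D_S\le\eta$ for every $S$, and consequently
\[D_S=D_J-D_{J\setminus S}\ge-2\eta-\gamma.\]
If $\xi>\zeta$, then $D_S\ge-\eta$ for every $S$, and the same identity gives $D_S\le2\eta+\gamma$.

(ii) Let $y\in\beta\N$ be the volume of all packets up to and including this one, in the order of $e$. Then $G_e^+(\xi-)<y\le G_e^+(\xi)$, so $\abs{y-F_e^+(\xi)}\le\eta_e(\xi)$. By Lemma~\ref{lem:formula}, $\xi'-\lceil\tau_e\rceil_\alpha$ is the first grid point at which $W_e\ge y$. This means
\begin{equation}\label{eq:packetexit}
\xi'=\lceil\tau_e\rceil_\alpha+\lceil M\rceil_\alpha,\qquad
M\coloneqq\max\Big\{\xi,\ \max_{\sigma\in\alpha\Z,\ \sigma<\xi}\Big(\sigma+\frac{y-G_e^+(\sigma)}{\nu_e}\Big)\Big\}.
\end{equation}
Comparison with~\eqref{eq:exit} gives $\tau_e+M\le T_e(\xi)+2\eta_e(\xi)/\nu_e$. Since $G_e^+(\sigma)=G_e^+(\lfloor\sigma\rfloor_\alpha)$, it also gives $T_e(\xi)\le\tau_e+M+\alpha+2\eta_e(\xi)/\nu_e$. The two roundings in~\eqref{eq:packetexit} add between $0$ and $2\alpha$.
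\end{proof}

For use in Section~\ref{sec:game}, the last lemma allows more general release times.

\begin{lemma}\label{lem:network}
Consider any packet routing on the paths $P_j$ whose cumulative released volumes satisfy $\sum_j\sup_\theta\lvert U_j^D(\theta)-U_j(\theta)\rvert\le\eta_0$. Put $\epsilon\coloneqq\eta_0+b\gamma$ and $\Phi(\theta)\coloneqq\min\{\epsilon(2b)^{K(\theta)},\ \kappa\theta+2\epsilon\}$.
\begin{enumerate}
\item For all $e$ and all $\theta\ge0$ we have $\eta_e(\theta)\le\Phi(\theta)$.
\item Let a packet be released at $\xi_0$ and leave the first arcs $e_1,\dots,e_m$ of its path at $\xi_1,\dots,\xi_m$. Let $\zeta_0\ge0$ and $\zeta_l\coloneqq T_{e_l}(\zeta_{l-1})$. Then
\[\abs{\xi_m-\zeta_m}\le C\big(\abs{\xi_0-\zeta_0}+\Phi(\min\{\xi_m,\zeta_m\})\big),\]
where $C$ depends only on the network and $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Split a set of commodities on $e$ into those that start on $e$ and those that come from each predecessor. Lemma~\ref{lem:arc}(i) yields
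\[\eta_e(\theta)\le\epsilon+2\sum_{e'\to e}\eta_{e'}(\theta-\tau_{e'}).\]
For $\theta\ge0$ and $e'\to e$ we have $K_{e'}(\theta-\tau_{e'})\le K_e(\theta)-1$, and $\eta_e$ vanishes at negative times. Induction on $K_e(\theta)$ gives $\eta_e(\theta)\le\epsilon((2b)^{K_e(\theta)}-1)$.

By the same splitting and~\eqref{eq:rate}, the increments of $F^+_{S,e}$ and $G^+_{S,e}$ over $[\theta,\theta']$ both lie between $0$ and $\kappa(\theta'-\theta)+2\epsilon$. Hence
\begin{equation}\label{eq:growth}
\eta_e(\theta')\le\eta_e(\theta)+\kappa(\theta'-\theta)+2\epsilon\qquad\text{for }\theta\le\theta'.
\end{equation}
Letting $\theta\uparrow0$ proves the second bound in $\Phi$.

(ii) Put $x_l\coloneqq\abs{\xi_l-\zeta_l}$ and $\theta\coloneqq\min\{\xi_m,\zeta_m\}$. Applying~\eqref{eq:growth} between $\min\{\xi_l,\zeta_l\}$ and $\xi_l$ gives $\eta_e(\xi_l)\le\Phi(\theta)+\kappa x_l+2\epsilon$. By Lemma~\ref{lem:arc}(ii) and the Lipschitz continuity of $T_e$,
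\[x_{l+1}\le\Big(1+\frac{3\kappa}{\nu_{\min}}\Big)x_l+2\alpha+\frac{2\Phi(\theta)+4\epsilon}{\nu_{\min}}.\]
Since $2\nu_{\max}\alpha\le\epsilon\le\Phi(\theta)$ and $m<\abs{V}$, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}.]
By~\eqref{eq:release}, Lemma~\ref{lem:network} applies with $\eta_0=\abs{J}(\bar u\alpha+\beta)$, so $\epsilon=O(\alpha+\beta)$. Part (ii) with $\zeta_0=\ell_{j,o_j}(i\beta)$ bounds the arrival times, as $\abs{\xi_0-\zeta_0}\le\alpha$. Part (i) and Lemma~\ref{lem:arc}(i) bound the cumulative flows.
\end{proof}

\section{Matching lower bounds.}
Fix a network, paths and $\bar u$. Let $\err(\alpha,\beta,T)$ be the supremum of the error over all packets, all nodes and all supply rates that are bounded by $\bar u$ and vanish after time $T$.

\begin{theorem}\label{thm:dichotomy}
Let a graph, transit times and a path system be given.
\begin{enumerate}
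\item If the path system is acyclic, then for all capacities and all $\bar u>0$,
\[c(\alpha+\beta)\le\err(\alpha,\beta,T)\le C(\alpha+\beta).\]
\item If it is cyclic, then there are capacities such that, for $\bar u=18$,
\[c\min\{(\alpha+\beta)e^{cT},\,T\}\le\err(\alpha,\beta,T)\le C\min\{(\alpha+\beta)e^{CT},\,T\}.\]
\end{enumerate}
Both statements hold for all $\alpha,\beta\in(0,1]$ and $T\ge T_0$, with constants $c,C,T_0>0$ independent of $\alpha$, $\beta$ and $T$.
\end{theorem}

The main task is the lower bound in (ii). We first create a difference between two flows over time that the packets do not register. Lemma~\ref{lem:probe} moves such a difference from one queue to the next, and Lemma~\ref{lem:round} enlarges it by sending it twice around a cycle.

\paragraph{Two scenarios.}
Let $0<\delta\le\max\{\alpha,\beta\}/2$ and $g\in\alpha\N_0$, and take a commodity whose cumulative supply at time $g$ is a multiple of $\beta$. A \emph{seed} of size $\delta$ consists of two ways to supply it during $[g,g+2\delta]$. The first scenario uses rate $1$ in the first half and rate $0$ in the second half. The second scenario does the reverse. Apart from the seed, the two scenarios have identical supplies.

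The cumulative supplies differ only on $(g,g+2\delta)$. Either this interval contains no grid point, or no new multiple of $\beta$ is reached in it. Hence both scenarios have the same packet routing. If the arrival times of a particle $i\beta$ differ by $x$ between the scenarios, then packet $i$ has error at least $\abs{x}/2$ in one of them.

We write $\Delta$ for the value of a quantity in the first scenario minus its value in the second. At each queue we prescribe a part of the inflow, its \emph{own} flow, whose cumulative volumes agree in the two scenarios after the seed. The remaining inflow is \emph{foreign}, with cumulative volume $X$. If the queue works at capacity in both scenarios during an interval $[s,t]$ after the seed, then
\begin{equation}\label{eq:busy}
\Delta z(t)-\Delta z(s)=\Delta X(t)-\Delta X(s).
\end{equation}

\paragraph{Probes.}
Consider a queue with capacity $\nu$ and foreign rate at most $\mu$, and let $x=\Delta z(t)$. A \emph{probe} at time $t$ with rate $R\ge\nu$ means that during $[t,t+\abs{x}/R]$ the own inflow consists of a single commodity at rate $R$. Let $Y$ be the cumulative served volume of this commodity. The \emph{read-out time} is $\theta\coloneqq t+z^*/\nu$, where $z^*$ is the larger of the two backlogs at time $t$. Since $z^*\ge\abs{x}$, the probe has ended by then.

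\begin{lemma}\label{lem:probe}
During $[t,\theta]$ the queue works at capacity in both scenarios and serves only flow that entered by the end of the probe. Moreover, $\Delta Y(\theta)=-rx$ for some $r\in[R/(R+\mu),1]$, and $r=1$ if no foreign flow enters during the probe.
\end{lemma}
\begin{proof}
In the scenario with the larger backlog, the flow served by time $\theta$ is exactly the flow that entered by time $t$. In the other scenario the queue has time for a further volume $\abs{x}$. It does not idle, because the probe brings volume $\abs{x}$ at rate $R\ge\nu$. By FIFO, the further volume is an initial part of what entered during the probe. In that flow the share of the probing commodity lies between $R/(R+\mu)$ and $1$.
\end{proof}

\paragraph{Reduction to a ring.}
Let the path system be cyclic. Write $e\prec e'$ if $e$ comes before $e'$ on some path, not necessarily directly. Take a shortest cycle $a_1\prec\dots\prec a_k\prec a_1$, with indices modulo $k$. Since paths are simple, $k\ge2$. Let $P_n$ be a path that witnesses $a_n\prec a_{n+1}$. It contains no third arc $a_l$ of the cycle, since otherwise $a_n\prec a_l$ or $a_l\prec a_{n+1}$ would give a shorter cycle. In particular, $P_1,\dots,P_k$ are distinct. All other commodities get zero supply.

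Give $a_1$ capacity $1$, the arcs $a_2,\dots,a_k$ capacity $2$, and all other arcs capacity $18k$. No commodity ever has a rate above $18$, so the other arcs never have a queue and act as constant delays. What remains is a ring of queues $1,\dots,k$, with backlogs $z_n$ and foreign inflows $X_n$. Commodity $n$ is the own flow of queue $n$. A constant time $p_n>0$ after being served there, it enters queue $n+1$ as foreign flow, and it visits no further queue. From time $\sum_e\tau_e$ on, we can prescribe the own flows directly at the queues, by shifting the supplies.

After the seed, each commodity is either \emph{on}, with rate $18$, or \emph{off}. Foreign rates are at most $2$. Thus Lemma~\ref{lem:probe} holds with $r\in[0.9,1]$, and an empty queue $n\ge2$ stays empty while commodity $n$ is off. Statements such as ``the queue is empty'' refer to both scenarios.

\paragraph{Signals.}
Queue $n$ gets the \emph{signal} $x$ at time $s$ if $\Delta X_n(s)=x$, commodity $n-1$ is off, and the following holds in both scenarios: the part of commodity $n-1$ that has entered queue $n-1$ but not yet queue $n$ has volume at most $\frac54\abs{x}$, and it enters queue $n$ by time $s+\frac54\abs{x}$.

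Suppose that we probe queue $n$ when $\Delta z_n=x$ and then switch commodity $n$ off. Then queue $n+1$ gets the signal $-rx$ at time $\theta+p_n$. Indeed, at the read-out time $\theta$ at most $\abs{x}$ of commodity $n$ is unserved, this is served within time $\abs{x}/0.9$, and $0.9^{-2}<\frac54$.

We call the ring \emph{ready with gap} $\delta>0$ at a given time if
\begin{itemize}
\item all commodities are off and queue $2$ gets a signal $x$ with $\abs{x}=\delta$,
\item queues $2,\dots,k$ are empty and all previous flow of commodities $2,\dots,k$ has entered its second queue,
\item the backlog of queue $1$ is the same in both scenarios and at most $3\delta$.
\end{itemize}

\begin{lemma}\label{lem:round}
If the ring is ready with gap $\delta$ at time $t_0$, then the commodities can be switched so that it is ready with a gap $\delta'\in[\frac32\delta,2\delta]$ at a time $t_1\le t_0+C_0(1+\delta)$. Here $C_0$ depends only on $k$ and the delays $p_n$.
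\end{lemma}
\begin{proof}
The idea is to keep the signal in the backlog of queue $k$, send a copy around the ring with its sign reversed, and subtract the two. Queues $2,\dots,k-1$ only forward signals.

\begin{claim}\label{cl:relay}
Suppose that queues $2,\dots,k-1$ are empty and queue $2$ gets a signal $x$. By switching only commodities $2,\dots,k-1$, we can make queue $k$ get the signal $x$ at some time $s$. These commodities are off from time $s$ on. By time $s+\frac54\abs{x}$, queues $2,\dots,k-1$ are empty and all flow of commodities $1,\dots,k-1$ has entered its second queue.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:relay}.]
For $k=2$ this is the definition of a signal. Otherwise, let the empty queue $n\in\{2,\dots,k-1\}$ get the signal $x$ at time $s_n$, and switch commodity $n$ on at that time. At time $s_n+\frac54\abs{x}$ all foreign flow has entered, so $\Delta X_n=0$, and $\Delta z_n=-x$ by~\eqref{eq:busy}. Probe at this time and switch off. Here $r=1$, so queue $n+1$ gets the signal $x$ at a time $s_{n+1}$. Queue $n$ is empty by time $s_{n+1}+\abs{x}/2$. Repeat this for $n=2,\dots,k-1$.
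\end{proof}

\paragraph{Step 1: storing the signal.}
Let $x$ be the signal at $t_0$. By the claim, queue $k$ gets $x$ at a time $s$, when it is still empty. Switch commodity $k$ on at $s$ and leave it on until Step~3. While it is on, \eqref{eq:busy} gives
\begin{equation}\label{eq:store}
\Delta z_k(t)=\Delta X_k(t)-x.
\end{equation}
Queue $1$ has no inflow during $[t_0,s+p_k]$, so $\Delta z_1=\Delta X_1=0$ at time $s+p_k$. As long as queue $k$ serves flow that entered while commodity $k$ was on, it serves commodity $k$ at rate at least $1.8$. This keeps queue $1$ at capacity from time $s+p_k$ on. While queue $1$ remains at capacity in both scenarios,
\begin{equation}\label{eq:one}
\Delta z_1(t)=\Delta X_1(t).
\end{equation}

\paragraph{Step 2: reversing the sign.}
At time $s+\frac54\delta$ we have $\Delta z_k=-x$. Since commodity $k$ is on, a probe starts at this time, and it has $r=1$. At time $p_k$ after its read-out, we therefore have $\Delta z_1=\Delta X_1=x$. Probe queue $1$ at this moment and switch commodity $1$ off. Queue $2$ gets a signal $-r_1x$ with $r_1\in[0.9,1]$. Queues $2,\dots,k-1$ are empty again, so the claim forwards this signal to queue $k$, which gets it at some time $s'$. By~\eqref{eq:store},
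\[\Delta z_k(s')=-(1+r_1)x.\]

\paragraph{Step 3: passing on the result.}
Probe queue $k$ at $s'$ and switch commodity $k$ off. Let $\theta$ be the read-out time and $t^*\coloneqq\theta+p_k$. By the first assertion of Lemma~\ref{lem:probe}, equation~\eqref{eq:one} is valid until $t^*$. Thus
\[y\coloneqq\Delta z_1(t^*)=r_2(1+r_1)x,\qquad1.71\,\delta\le\abs{y}\le2\delta.\]
Probe queue $1$ at $t^*$ and switch commodity $1$ off. The read-out time satisfies $\theta^*\ge t^*+\abs{y}$. At time $t_1\coloneqq\theta^*+p_1$, queue $2$ gets a signal of absolute value $\delta'\in[0.9\abs{y},\abs{y}]\subseteq[\frac32\delta,2\delta]$.

\paragraph{Readiness.}
Since $t_1\ge s'+\frac54\delta$, the claim covers the queues and commodities $2,\dots,k-1$. Everything that entered queue $k$ by $s'$ is served by $\theta$. After $s'$, this queue receives own volume at most $2\delta$ and foreign volume at most $\frac54\delta$. So it is empty from time $\theta+\frac{13}{8}\delta$ on, and all of commodity $k$ has entered queue $1$ by time $t^*+\frac{13}{8}\delta<\theta^*$.

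By Lemma~\ref{lem:probe}, equation~\eqref{eq:one} is valid until $\theta^*$, so $\Delta z_1(\theta^*)=\Delta X_1(\theta^*)=0$. The backlog at $\theta^*$ consists of flow that entered after $t^*$, that is, of flow from the last two probes. It is therefore at most $4\delta\le3\delta'$. Nothing enters queue $1$ during $[\theta^*,t_1]$, so the ring is ready at $t_1$.

\paragraph{Duration.}
The interval $[t_0,t_1]$ consists of at most $4k$ waiting periods. Each lasts at most $\frac54\delta+\max_np_n$ plus the largest backlog at its start. Every backlog is at most $3\delta$ plus $20$ times the time elapsed since $t_0$. Induction over the periods gives $t_1-t_0\le C_0(1+\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}.]
The total volume is at most $\abs{J}\bar uT$, so every particle arrives by time
\begin{equation}\label{eq:horizon}
T+\sum_{e\in E}\big(\tau_e+\abs{J}\bar uT/\nu_e\big)=O(T+1).
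\end{equation}
Both upper bounds now follow from Theorem~\ref{thm:upper}.

For the lower bound in (i), supply volume $\beta$ of a single commodity at rate $\min\{\bar u,\nu_{\min}\}$, ending halfway between two grid points. No particle waits. The only packet has error $\alpha/2$ at its origin. By~\eqref{eq:packetexit} with $\sigma=\xi-\alpha$, its error at the head of its first arc $e$ is at least $\beta/\nu_e-\alpha/2$. The larger of the two errors is at least $\frac12\max\{\alpha,\beta/\nu_e\}$.

For (ii), give commodity $1$ a seed of size $\delta_0\coloneqq\min\{p_1,\max\{\alpha,\beta\}/2\}=\Theta(\alpha+\beta)$ at the first grid point after $\sum_e\tau_e$. Consider the moment at which the seed has completely entered queue $2$ in the first scenario. As $\delta_0\le p_1$, the seed has then passed queue $1$ in both scenarios, and the ring is ready with gap $\delta_0$. After $q$ applications of Lemma~\ref{lem:round}, it is ready with a gap $\delta_q\ge(3/2)^q\delta_0$. Since $\sum_{l<q}\delta_l\le2\delta_q$, this happens at a time $O(1+q+\delta_q)$.

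Finish by switching commodity $2$ on for $\frac54\delta_q+1$ time units. During the last unit we have $\abs{\Delta z_2}=\delta_q$ by~\eqref{eq:busy}, and some particle $i\beta$ of commodity $2$ enters queue $2$. Its two arrival times at the head of $a_2$ differ by $\delta_q/2$. So one scenario has an error of at least $\delta_q/4$.

All supplies end by time $C_1(1+q+\delta_q)$ for a constant $C_1$. Given $T\ge8C_1$, choose the largest $q$ for which this is at most $T$. Since $\delta_{q+1}\le2\delta_q$, we have $2+q+2\delta_q>T/C_1$. Hence $q$ or $\delta_q$ is at least $T/(4C_1)$, and
\[\err(\alpha,\beta,T)\ge\frac14\min\Big\{\delta_0\,(3/2)^{T/(4C_1)},\ \frac{T}{4C_1}\Big\}.\qedhere\]
\end{proof}

These supplies depend on the discretization, but they can be combined into one instance.

\begin{corollary}
In the setting of Theorem~\ref{thm:dichotomy}(ii), let $(\alpha_m,\beta_m)\to(0,0)$. There are fixed supply rates on $[0,\infty)$, bounded by $18$, such that for infinitely many $m$ some packet has error at least $1$ at a node that its particle reaches by time $O(\log(1/(\alpha_m+\beta_m)))$.
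\end{corollary}
\begin{proof}
Suppose that the supplies are defined up to a time $H\ge1$ at which all particles have arrived. Choose a new $m$ with $\log(1/(\alpha_m+\beta_m))\ge H$. Raise the cumulative supply of commodity $1$ to a multiple of $\beta_m$ and let this flow arrive. Run the construction above until the gap first reaches $4$, and keep a scenario with error at least $1$. Choose the next $H$ after all particles and all released packets have arrived. Later supplies do not change this error.
\end{proof}

\subsection{The base of the exponential.}
\begin{theorem}\label{thm:base}
For every integer $b\ge1$ and every $\lambda\in[1,2b)$, there are a network, paths with at most $b$ predecessors per arc, and a bound $\bar u$ for which Theorem~\ref{thm:upper} fails, for every $C$, if $2b$ is replaced by $\lambda$.
\end{theorem}
\begin{proof}
Choose $m\ge1$ and then $R\ge b^m$ so large that, with $\rho\coloneqq R/(R+b^m)$,
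\[\Lambda\coloneqq\tfrac{\rho}{2}(2b\rho)^m>\lambda^{m+3}.\]
For $l=0,\dots,m$ the network has $b^{m-l}$ arcs of \emph{level} $l$, each with capacity $b^l$. They are joined as in a tree: each arc of level $l\ge1$ starts at the common head of $b$ arcs of level $l-1$. All arcs of level $0$ start at the head of a \emph{hub arc}. A \emph{return arc} leads from the head of the level-$m$ arc to the tail of the hub arc. These two arcs have capacity $1$. All transit times are $1$, and $\bar u=R$. The commodities are all paths with one or two arcs. We call the one-arc commodities \emph{fillers}, and probes use two-arc commodities. A commodity is own flow on its first arc.

We first work in an unrolled network, which consists of a return arc, $q$ copies of the network in series, and a final hub arc. On an arc at distance $n$ from the start we set the clock back by $n$, so that served flow enters the next arc at once. An arc \emph{sends} $x$ if it performs a probe with $\Delta Y(\theta)=x$. We always wait until the probe is completely served, at which point $\Delta Y=0$ again.

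An arc of capacity $1$ \emph{stores} $x$ if its foreign inflow has ended, its filler runs at rate $1$, and $\Delta z=-x$. Such an arc can send $x$ at any time, by a probe of rate $1$, and its backlogs stay constant. Conversely, an empty arc of capacity $1$ to which $x$ is sent at rate at most $1$ can store $x$. By~\eqref{eq:busy}, it suffices to start the filler at the moment when $\Delta X=x$.

Suppose that a hub arc stores $x$. Let it send $x$ to each arc of level $0$ in turn, and let each of them store it. Their inflows are translates of one another, so in each scenario they all end up with the same backlog. From then on we operate all arcs of a level identically.

\begin{claim}\label{cl:tree}
For $1\le l\le m$, the arcs of level $l$ can simultaneously send a common value of prescribed sign and absolute value at least $\frac12(2b\rho)^l\abs{x}$. This takes finite time, and it starts and ends with levels $1,\dots,l$ empty.
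\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:tree}.]
The foreign rate of an arc of level $l$ is at most its capacity, so its queue stays empty without own flow. Given $\sigma\le\sigma'$, run its filler at rate $b^l$ on $[\sigma,\sigma']$ and probe at $\sigma'$ with rate $R$. By~\eqref{eq:busy} and Lemma~\ref{lem:probe}, the arc sends $r(\Delta X(\sigma)-\Delta X(\sigma'))$ with $r\ge\rho$.

For $l=1$, let level $0$ send $x$. Then $\Delta X$ passes from $0$ to $bx$ and back to $0$, and a suitable choice of $\sigma,\sigma'$ gives either sign with absolute value at least $b\rho\abs{x}$. For $l>1$, let level $l-1$ send a value of the prescribed sign and then one of the opposite sign. Take the two read-out times as $\sigma$ and $\sigma'$. The values of the $b$ predecessors add up, so the lower bound is multiplied by $2b\rho$. In both cases, wait until the queues of level $l$ are empty.
\end{proof}

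Run the filler of the following return arc at rate $1$ from the start, so that $\Delta z=\Delta X$ on it. Probe it with rate $R$ at the read-out time of level $m$. The next hub arc can then store a value of absolute value at least $\Lambda\abs{x}$.

Place a seed of size $1$ at time $0$ on the two-arc commodity of the initial return arc. The first hub arc can store $1$, so the final one stores a value of absolute value at least $\Lambda^q$. Keep this state for two more time units, and then stop all supplies. All queues are empty at some finite time $H_q$.

Now scale volumes and clock times by $\alpha/2$, where $\alpha<2/H_q$, and take any $\beta\le\alpha$. Rates are unchanged, and the seed has the admissible size $\alpha/2$. In real time, a queue at distance $n$ is active only during $[n,n+1)$. Copies of the same arc are thus never active together, and adding up their supplies produces the same flows in the original network. Some filler particle $i\beta$ of the hub arc has arrival times that are at most $q(m+3)+3$ and differ by at least $\Lambda^q\alpha/2$. One scenario therefore has error at least $\Lambda^q\alpha/4$, with $K(\theta)\le q(m+3)+4$. Letting $q\to\infty$ proves the theorem.
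\end{proof}

\subsection{Constant supply rates.}
So far the supplies were switched on and off many times. Errors can also grow without any switching.

\begin{theorem}\label{thm:constant}
There is a network with five nodes and three commodities with constant supply rates on $[0,\infty)$, together with a commodity $j$ and a node $v$, such that for all rational $\alpha,\beta>0$,
\[\limsup_{i\to\infty}\ i^{-1/25}\abs{\ell_{j,v}(i\beta)-\ell^D_{j,v}(i)}=\infty.\]
\end{theorem}
\begin{proof}
The network is the union of the paths
\[P_0=(v_0,v_1,v_2,v_3,v_4),\qquad P_1=(v_2,v_3,v_0,v_1),\qquad P_2=(v_3,v_4,v_0,v_1).\]
All supply rates are $18$ and all capacities are $1$. The arc $v_1v_2$ has transit time $x\in(0,1]$, and all other transit times are $1$. The first arc of each path works at capacity from time $0$ on. Each other arc has a single predecessor and never has a queue.

On the first arc of $P_j$, let $X_j$ be the cumulative inflow of the other commodities, which has slope at most $2$. Let $Y_j$ be the cumulative served volume of commodity $j$. For $\theta\ge0$ we have $Y_j(\theta)=18t$, where $t\in[\theta/20,\theta/18]$ solves $18t+X_j(t)=\theta$. In particular, $Y_j$ has slope at least $0.9$ on $[0,\infty)$. Furthermore,
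\begin{equation}\label{eq:system}
\begin{gathered}
X_1(\theta)=Y_0(\theta-1-x),\qquad X_2(\theta)=\max\{\theta-1,0\}-Y_1(\theta-1),\\
X_0(\theta)=Y_1(\theta-2)+Y_2(\theta-2).
\end{gathered}
\end{equation}

Let the two scenarios now be given by transit times $x<\tilde x$. As $18t+X_j(t)$ has slope at most $20$, we have for every $\delta\ge0$ and either choice of sign
\begin{equation}\label{eq:monotone}
\pm\Delta X_j\ge\delta\ \text{ on }[\theta/20,\theta/18]\quad\Longrightarrow\quad\mp\Delta Y_j(\theta)\ge0.9\,\delta.
\end{equation}
Induction over unit time intervals, using~\eqref{eq:system} and~\eqref{eq:monotone} with $\delta=0$, shows that $\Delta X_1$, $\Delta X_2$, $\Delta Y_0$ are nonnegative and $\Delta X_0$, $\Delta Y_1$, $\Delta Y_2$ are nonpositive. The slope bound on $Y_0$ then gives $\Delta X_1\ge0.9(\tilde x-x)$ on $[2,\infty)$.

Suppose that $\Delta X_1\ge\delta$ from some time $s\ge2$ on. By~\eqref{eq:system} and~\eqref{eq:monotone} we obtain, in turn,
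\begin{align*}
\Delta X_2&\ge0.9\,\delta&&\text{from time }20s+1\text{ on},\\
\Delta X_0&\le-(0.9+0.81)\,\delta&&\text{from time }400s+22\text{ on},\\
\Delta X_1&\ge0.9\cdot1.71\,\delta\ge1.5\,\delta&&\text{from time }8000s+442\le10^4s\text{ on}.
\end{align*}
Since $1.5>10^{4/25}$, it follows that $t^{-1/25}\Delta X_1(t)\to\infty$. Particle $i\beta$ of commodity $1$ reaches $v_3$ at time $1+i\beta+X_1(i\beta/18)$, so $i^{-1/25}\Delta\ell_{1,v_3}(i\beta)\to\infty$.

The packet routing depends on $x$ only through $\lceil x\rceil_\alpha$. For fixed $(\alpha,\beta)$, the assertion with $j=1$ and $v=v_3$ can therefore fail for at most one $x$ per value of $\lceil x\rceil_\alpha$. Over all rational $(\alpha,\beta)$ this excludes only countably many $x$, and any other $x$ proves the theorem.
\end{proof}

\section{Approximate pure Nash equilibria.}\label{sec:game}
In the competitive model, commodity $j$ has an origin $o_j$ and a destination $d_j\ne o_j$ reachable from it, but no fixed path. Its packets are released as before. Each packet chooses a path from the set $\mathcal P_j$ of simple $o_j$-$d_j$-paths. A profile is an \emph{$\epsilon$-equilibrium} if no packet can arrive more than $\epsilon$ earlier by changing its path.

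\begin{theorem}\label{thm:game}
Suppose that the supply rates are bounded by $\bar u$ and vanish after time $T$. For all $\alpha,\beta>0$ the packet routing game has a $C(\alpha+\beta)$-equilibrium. The constant $C$ depends only on the network, the origin-destination pairs, $\bar u$ and $T$. If the graph is acyclic, it does not depend on $T$.
\end{theorem}

We use the following result of Cominetti, Correa and Larr\'e~\cite[Theorem~8]{ccl}. For positive transit times and supply rates in $L^2(0,T)$, each supply rate is a sum of nonnegative path inflows $u_{j,P}$, $P\in\mathcal P_j$, with this property: in the resulting flow over time, for almost all $\theta$ with $u_{j,P}(\theta)>0$, the path $P$ is a quickest path in $\mathcal P_j$ for departure at $\theta$. The rounding step below is the floating-variable method of B\'ar\'any and Grinberg~\cite{bg}.

\begin{proof}
To packet $i$ of commodity $j$ assign the interval $I_i$ of length $\beta/\bar u$ that ends at $\ell_{j,o_j}(i\beta)$. For fixed $j$ these intervals lie in $[0,T]$ and do not overlap. Apply the cited result to the supply rates that equal $\bar u$ on these intervals and $0$ elsewhere.

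Fix $j$, and let $p\coloneqq\abs{\mathcal P_j}$ and $x_{iP}\coloneqq\beta^{-1}\int_{I_i}u_{j,P}$. Every row of this matrix sums to $1$. We round it by inserting the rows in order. After each insertion, consider the bipartite graph of fractional entries. While it has a cycle, alternately raise and lower the entries on the cycle by a common amount until one becomes integral. This preserves all row sums, all column sums and all integral entries. Once the graph is a forest, fewer than $p$ rows are fractional, because each of them has degree at least $2$. At the end, round each remaining fractional row to one of its positive entries.

Every packet $i$ now has a path $P$ with $x_{iP}>0$. Fewer than $p$ of the first $i$ rows change after step $i$. Hence the number of the first $i$ packets that use $P$ differs from $\sum_{i'\le i}x_{i'P}$ by at most $p$. It follows that the volume released on $P$ is always within $(p+1)\beta+\bar u\alpha$ of the cumulative path inflow. A deviation by one packet adds at most $\beta$ to this bound.

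Treat each pair $(j,P)$ as a commodity. Lemma~\ref{lem:network} applies, with $\eta_0=O(\alpha+\beta)$ and with the same flow over time, to the rounded profile and to each unilateral deviation from it. For packet $i$, choose a time $\zeta_0\in I_i$ at which its path is a quickest one. Its release time is within $\alpha+\beta/\bar u$ of $\zeta_0$. By Lemma~\ref{lem:network}(ii), whichever path the packet takes, it arrives within $O(\alpha+\beta)$ of a particle that starts on that path at $\zeta_0$. So it can gain only $O(\alpha+\beta)$. The values of $K$ involved are bounded by~\eqref{eq:horizon}, and by $\abs{E}$ in an acyclic graph.
\end{proof}

\section{Open problems.}
Theorems~\ref{thm:upper} and~\ref{thm:base} determine the worst growth factor among all path systems with at most $b$ predecessors per arc. They do not determine it for an individual network. In particular, Theorem~\ref{thm:dichotomy}(ii) chooses the capacities. Can one recognize the cyclic instances with prescribed capacities that have a time-independent error bound?

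For constant supply rates we have shown only polynomial growth of the error. Is there an upper bound of the form $(\alpha+\beta)\,T^{O(1)}$ in this case?

Finally, our lower bounds concern prescribed paths. It would be interesting to know whether the same amplification occurs when the paths come from a multi-commodity Nash flow over time.

\end{document}
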